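\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\s}{\sigma}
\newcommand{\hs}{\hat\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}

\begin{document}
\title{On the Onset of Monopoly in\\ Diffusion Limited Deposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study {\it diffusion limited deposition}, a model of Asselah, Cirillo, Scoppola and Scoppola in which $N$ columns compete for random walks sent from above. These authors showed that the maximal height passes from order $\log N$ to a power of $N$ on the time scale $N/\log N$, and suggested that a single column then takes over.

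We prove that this is so, and that the transition is sharp. At time $cN/\log N$ with $c<\pi^2/4$, the maximal height is asymptotic to an explicit multiple of $\log N$. If $c>\pi^2/4$, then with overwhelming probability {\it every} walk sent after that time attaches to the highest column. The onset of monopoly has Gumbel fluctuations of order $N/\log^2N$. We also find the growth profile of the highest column across the transition, and the limit law of the highest losing columns, which stop at heights of order $\log^2N$.

For {\it ballistic deposition} we obtain the exact constant in the maximal height at time $N$, and show that monopoly is complete at time $(2+o(1))N\log N$.
\end{abstract}

\section{Introduction}\label{sec-intro}

\paragraph{Motivation.}
In diffusion limited aggregation (DLA), introduced by Witten and Sander \cite{WS}, a cluster grows by catching random walks which come from far away. Its tips catch more walks than its other parts, and they also screen those parts. Kesten \cite{Kesten} bounded the length of the arms in $\mathbb Z^d$, but it is hard to show that reinforcement and screening really make a few arms prevail. This has led to the study of simpler geometries: trees by Barlow, Pemantle and Perkins \cite{BPP}, cylinders with a rapidly mixing base by Benjamini and Yadin \cite{BY}, and the Boolean lattice by Frieze and Pegden \cite{FP}.

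Asselah, Cirillo, Scoppola and Scoppola \cite{ACSS} consider a cylinder over the complete graph, and let the cluster grow only vertically. Call $M(n)$ the height of the highest of the $N$ columns after $n$ walks. Their main theorem gives constants $\alpha<\beta$ and $\chi>0$ such that, almost surely for large $N$,
\begin{equation}\label{old}
M\Big(\frac{\alpha N}{\log N}\Big)\le3\log N
\qquad\text{and}\qquad
M\Big(\frac{\beta N}{\log N}\Big)\ge N^\chi .
\end{equation}
Their proof requires $\chi<1/2$, so the column it produces may hold a vanishing fraction of the mass. On the basis of \eqref{old} and of simulations, they suggest that a {\it monopolistic regime}, where one column alone grows, begins on this time scale. As far as we know, \eqref{old} has not been improved since. We answer the following questions.
\begin{itemize}
\item Is there a sharp threshold between $\alpha$ and $\beta$, and what is its value?
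\item Does a monopoly form at the threshold, and how quickly?
\item How high do the other columns get?
\end{itemize}

\paragraph{Models.}
Let $N\ge2$, $G_N=\{1,\dots,N\}$ and $\N=\{0,1,\dots\}$. A configuration $\s\in\N^N$ stands for the cluster whose $i$-th column is $\{i\}\times\{0,\dots,\s_i\}$. An {\it explorer} is a walk $(X_n,Z_n)$ started at height $Z_0=\max_i\s_i+1$, where the $X_n$ are i.i.d.\ uniform on $G_N$ and independent of $Z$. In {\it diffusive deposition} $Z$ is a simple symmetric random walk, and in {\it ballistic deposition} $Z_{n+1}=Z_n-1$. Let $(X^*,Z^*)$ be the first site of the cluster that the explorer visits. Then column $X^*$ grows by one unit. We say that the explorer {\it attaches} to this column and {\it misses} the others.

We start from $\s(0)=(0,\dots,0)$, send independent explorers one at a time, and call $\s(n)$ the configuration after $n$ of them. Non-integer values of $n$ are rounded down.

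\paragraph{Definitions and notation.}
As in \cite{ACSS}, $\bar\s_1\ge\dots\ge\bar\s_N$ are the ordered heights, and $\zeta_k=|\{i:\s_i\ge k\}|$. We write $p_i=p_i(\s)$ for the probability that an explorer attaches to column $i$. We set $M(n)=\bar\s_1(n)$, $\bar\s_j(\infty)=\lim_n\bar\s_j(n)$, and
\begin{align*}
L_N&=\inf\{n:\text{ all explorers after the $n$-th attach to the same column}\},\\
D_N&=\lim_{n\to\infty}\big(n-M(n)\big)=\sum_{j\ge2}\bar\s_j(\infty).
\end{align*}
We shall see that $L_N$ is almost surely finite, for each $N$ and in both models. So there is one {\it winning} column, $L_N$ is the last time it is missed, and $D_N$ is the number of times it is missed. Note that $n-M(n)$ is nondecreasing, and that $n-M(n)\le D_N\le L_N$.

An event holds {\it with high probability} (w.h.p.) if its probability tends to $1$ as $N\to\infty$. It holds {\it with overwhelming probability} (w.o.p.) if its probability is at least $1-\exp(-N^\delta)$ for some $\delta>0$ and all large $N$. The symbols $o_P$ and $O_P$ refer to convergence to $0$ and boundedness in probability. The letter $C$ denotes positive constants which do not depend on $N$ and may change from line to line.

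The critical constant is
\[
c_*=\frac{\pi^2}4 .
\]
We define a function $I$ on $(0,\infty)$ by
\begin{equation}\label{def-I}
I(y)=a^2-2y\log\sin a,\qquad\text{where } a\in(0,\pi/2)\text{ solves } a\tan a=y .
\end{equation}
One has $I'(y)=-2\log\sin a>0$, and $I$ maps $(0,\infty)$ onto $(0,c_*)$.

\paragraph{Main Results.}
Our first theorem closes the gap in \eqref{old} and establishes the monopoly.

\begin{theorem}\label{theo-main}
Consider diffusive deposition.
\begin{enumerate}
\item[(i)] If $0<c<c_*$, then in probability
\[
\frac1{\log N}\,M\Big(\frac{cN}{\log N}\Big)\longrightarrow\frac{I^{-1}(c)}c .
\]
\item[(ii)] If $c>c_*$, then w.o.p.\ all the explorers sent after time $cN/\log N$ attach to one column, which is the highest. Moreover, in probability,
\[
\frac{\log N}N\,M\Big(\frac{cN}{\log N}\Big)\longrightarrow c-c_* .
\]
\end{enumerate}
\end{theorem}

The next theorem describes the critical window and the cluster left behind by the winner. Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a Poisson process of rate one on $(0,\infty)$. Let $W$ be an independent Gumbel variable, $P(W\le z)=\exp(-e^{-z})$. Set
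\[
b_N=\log N-\frac12\log\log N+\log\frac{2\cosh(\pi\sqrt3/2)}{\sqrt\pi}.
\]

\begin{theorem}\label{theo-fluct}
Consider diffusive deposition, and fix $k\ge2$. The following convergences hold jointly in law:
\begin{align}
\frac{c_*N}{D_N}-b_N&\ \Longrightarrow\ -\log\Gamma_1,\label{fl-1}\\
\frac{\bar\s_j(\infty)}{\log^2N}&\ \Longrightarrow\ \frac1{c_*\log(\Gamma_j/\Gamma_1)},\qquad 2\le j\le k,\label{fl-2}\\
\sqrt{\frac2N}\,(L_N-D_N)-\frac12\log(2N)&\ \Longrightarrow\ W.\label{fl-3}
\end{align}
\end{theorem}

Thus \eqref{fl-1} also holds for $L_N$: the monopoly starts at time $c_*N/b_N$, up to Gumbel fluctuations of order $N/\log^2N$. Since $\Gamma_1/\Gamma_2$ is uniform, \eqref{fl-2} gives $P(\bar\s_2(\infty)\le x\log^2N)\to\exp(-1/(c_*x))$.

Seen from the random time $D_N$, the growth of the highest column is deterministic. For $y>0$ let
\begin{equation}\label{def-F}
f(y)=\frac{\sqrt2}{e^{\sqrt2\,y}-1},\qquad F(y)=y-f(y),
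\end{equation}
and let $\Psi:\R\to(0,\infty)$ be the inverse of the increasing function $F$.

\begin{theorem}\label{theo-profile}
Consider diffusive deposition. For every $\eps>0$ there is $c<c_*$ such that w.h.p.
\[
\bigg|\frac{M(n)}{\sqrt N\,\Psi\big((n-D_N)/\sqrt N\big)}-1\bigg|\le\eps
\qquad\text{for all } n\ge\frac{cN}{\log N}.
\]
\end{theorem}

We have $\Psi(s)\sim1/|s|$ as $s\to-\infty$ and $\Psi(s)\sim s$ as $s\to+\infty$. So $M(n)$ first blows up like $N/(D_N-n)$, and turns to the linear growth $n-D_N$ within a window of order $\sqrt N$.

The bounds \eqref{old} are stated almost surely. In that sense the best constants are as follows.

\begin{corollary}\label{cor-as}
Consider diffusive deposition. However the systems of different sizes are coupled, almost surely
\begin{align*}
\limsup_{N\to\infty}\frac1{\log N}\,M\Big(\frac{\alpha N}{\log N}\Big)&\le\frac{I^{-1}(2\alpha)}\alpha
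&&\text{if } 0<\alpha<\frac{\pi^2}8,\\
\liminf_{N\to\infty}\frac{\log N}N\,M\Big(\frac{\beta N}{\log N}\Big)&\ge\beta-\frac{\pi^2}4
&&\text{if } \beta>\frac{\pi^2}4 .
\end{align*}
Neither threshold can be improved: if the systems are independent, then almost surely $L_N\log N/N$ has lower limit $\pi^2/8$ and upper limit $\pi^2/4$.
\end{corollary}

For ballistic deposition, \cite{ACSS} shows that $M(N)\le A\log N$ for some constant $A$. We find the asymptotic value $M(N)\sim2.18\ldots\log N$, and follow the process up to monopoly. Let $\gamma(t)=-1/\log(1-e^{-t})$.

\begin{theorem}\label{theo-bal}
Consider ballistic deposition. For $t>0$ and $0<c<1$, in probability,
\begin{gather}
\frac{M(tN)}{\log N}\longrightarrow\gamma(t),\label{bal-1}\\
\frac{\log M(cN\log N)}{\log N}\longrightarrow c,\qquad
\frac{D_N}{N\log N}\longrightarrow1,\qquad
\frac{L_N}{N\log N}\longrightarrow2.\label{bal-2}
\end{gather}
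\end{theorem}

Our starting point is the observation of \cite{ACSS} that diffusive deposition resembles a quadratic urn, and ballistic deposition P\'olya's urn. We also take from that paper the use of local times to estimate attachment probabilities, and the idea of comparing with urns by a monotone coupling. The estimates in \cite{ACSS} lose constant factors, whereas ours are asymptotically exact and remain useful once a column screens the ground. Our proofs do not rely on the results of \cite{ACSS}.

\paragraph{Related Models.}
\begin{itemize}
\item In an urn with weight function $w$, a colour drawn $h$ times so far is drawn next with probability proportional to $w(h)$. The urn is the jump chain of independent birth processes with rates $w$. This embedding is due to Athreya and Karlin \cite{AK} and, in the form used for monopoly, to Rubin (see Davis \cite{Davis}). Oliveira \cite{Oliveira}, and Gottfried and Grosskinsky \cite{GG}, use it to study the onset of monopoly and the losing colours. Deposition is not an urn of this kind, since the weight of a column depends on the whole cluster. We use the embedding with one clock for each column.
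\item In the mass transport model of Waclaw and Evans \cite{WE}, a condensate forms in a time which is a negative power of the logarithm of the system size. They explain this by an extreme value argument, and the same mechanism is at work here.
\item For the Hastings--Levitov model on a cylinder, Chen, Procaccia and Zong \cite{CPZ} find the order of the mean time after which only one tree grows. This time is the analogue of $L_N$.
\end{itemize}

\paragraph{Back to the simulations.}
The simulations of \cite{ACSS}, with $N\le10^4$, pointed to a threshold between $1$ and $2$, though the authors warned against reading them quantitatively. The true value is $c_*=2.467\ldots$ The wide critical window is a plausible reason for the difference. Taken at face value for $N=10^4$, \eqref{fl-1} gives probability about $0.28$ to the event $D_N\le2N/\log N$, and such runs weigh heavily in the average of the maximal height.

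\paragraph{Plan.}
Section~\ref{sec-tools} states three estimates on attachment probabilities and sketches the argument. Section~\ref{sec-urns} sets up the comparison with urns and birth processes, and Section~\ref{sec-unit} proves the three estimates. Section~\ref{sec-early} follows the cluster until a column reaches height $N^{0.3}$, and Section~\ref{sec-mono} follows it from then on. The results on diffusive deposition are proved in Section~\ref{sec-proof}, and Theorem~\ref{theo-bal} in Section~\ref{sec-bal}. Before Section~\ref{sec-bal}, deposition is always diffusive.

\section{Key Tools and Sketch}\label{sec-tools}

The first estimate identifies the weight function of the relevant urn as
\[
\lambda(h)=h^2+h+1 .
\]

\begin{lemma}\label{lem-quad}
For every configuration $\s$ and every $i$,
\[
1-\frac{8\mu(\s)}{\s_i+1}\le\frac{Np_i(\s)}{\lambda(\s_i)}\le1,
\qquad\text{where }\ \mu(\s)=\frac1N\sum_{j=1}^N\s_j^3 .
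\]
\end{lemma}

The other two measure screening. Define $\theta>0$ by $\cosh\theta=N/(N-1)$, so that $\theta=\sqrt{2/N}\,(1+O(1/N))$, and let
\begin{equation}\label{def-q}
q(h)=\frac{\cosh(\theta/2)}{\cosh\theta\,\cosh(\theta(h+\frac12))}\le\frac1{\cosh(\theta h)} .
\end{equation}

\begin{lemma}\label{lem-ratio}
If $\s_i\ge\s_j$, then $p_i(\s)\ge e^{\theta(\s_i-\s_j)}p_j(\s)$.
\end{lemma}

\begin{lemma}\label{lem-one}
Fix a configuration $\s$ and a column $i$, and let $s=\max_{j\ne i}\s_j$. Then
\begin{gather}
q(\s_i)\le1-p_i(\s)\le e^{\theta s}q(\s_i),\label{one-1}\\
p_j(\s)\le e^{\theta(s+1)}\,\frac{\lambda(s)}N\,\big(1-p_i(\s)\big)\qquad\text{for } j\ne i,\label{one-2}\\
P(Z^*\le h)\le q(\bar\s_1-h-1)\qquad\text{for } 0\le h<\bar\s_1.\label{one-3}
\end{gather}
\end{lemma}

\paragraph{Sketch.}
Send explorers at rate $N$. By Lemma~\ref{lem-quad}, while $\mu$ is small the columns behave like independent birth processes with rates $\lambda$. Such a process explodes before a small time $t$ with probability roughly $e^{-c_*/t}$. So the first of $N$ copies explodes at a time close to $c_*/\log N$, and the next ones follow at intervals of order $1/\log^2N$.

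Two points need care. First, $\mu$ is of order $1/\log N$ at that time, and a relative error of this size in the rates would shift the explosions by the width of the critical window. The factor $1/(\s_i+1)$ in Lemma~\ref{lem-quad} removes this error, because a column which explodes early spends a negligible fraction of its time at bounded heights.

Second, $\mu$ stops being small when a column reaches height $N^{1/3}$. However, \eqref{one-1} determines $p_i$ to first order as soon as $\theta s$ is negligible compared with $\min(1,\s_i^2/N)$. If the other columns have polylogarithmic heights, this holds from just above height $N^{1/4}$. The two ranges overlap, and we pass from one estimate to the other at height $N^{0.3}$. Lemma~\ref{lem-ratio} handles the rare event that several columns explode almost together.

\section{Comparison with Urns}\label{sec-urns}

\subsection{Comparing two columns}

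\begin{lemma}\label{lem-pair}
Let $w:\N\to(0,\infty)$ be such that $p_i(\s)w(\s_j)\ge p_j(\s)w(\s_i)$ whenever $\s_i\ge\s_j$. Fix an initial configuration $\s$ and two columns $i\ne j$. The deposition process can be coupled with the two-colour urn with weight $w$, started from $(\s_i,\s_j)$, so that the following holds for all $n$. When $n$ explorers have attached to $i$ or $j$, the two heights differ by at least as much as the two counts of the urn after $n$ draws.
\end{lemma}

\begin{proof}
Take i.i.d.\ uniform variables $U_n$. The $n$-th explorer that attaches to the pair goes to the higher column if $U_n\le\max(p_i,p_j)/(p_i+p_j)$, and to the lower one otherwise, with ties broken by label. Run the urn by the analogous rule with the same $U_n$. The two absolute differences have the same parity and move by $\pm1$. When they are equal, the hypothesis shows that the first increases whenever the second does. So they stay ordered.
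\end{proof}

\begin{corollary}\label{cor-second}
For every integer $h\ge1$,
\[
P\big(\bar\s_2(\infty)\ge h\big)\le\frac{N^2e^{-\theta h}}{1-e^{-\theta}} .
\]
In particular, $L_N$ is almost surely finite.
\end{corollary}

\begin{proof}
By Lemmas~\ref{lem-ratio} and~\ref{lem-pair}, two given columns both reach height $h$ only if both colours reach $h$ in the urn with weight $w(k)=e^{\theta k}$. Realize this urn by two independent birth processes with rates $w$. Let $S,S'$ be the times at which they reach $h$, and $R,R'$ the further times they need to explode. Both colours reach $h$ only if $-R<S-S'<R'$. The variable $S$ is independent of $(S',R,R')$, and its density is at most $1$ because its first summand is exponential of rate $1$. So this event has probability at most $E[R+R']=2e^{-\theta h}/(1-e^{-\theta})$. Now sum over the pairs of columns.
\end{proof}

\subsection{Comparing deposition with birth processes}\label{sec-embed}

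Let $\omega_{i,h}$, for $i\in G_N$ and $h\in\N$, be independent exponential variables of mean one. Set
\[
\xi_{i,h}=\frac{\omega_{i,h}}{\lambda(h)},\qquad
S_{i,h}=\sum_{k<h}\xi_{i,k},\qquad
R_{i,h}=\sum_{k\ge h}\xi_{i,k},\qquad
T_i=S_{i,h}+R_{i,h}.
\]
The processes $B_i(t)=\sup\{h:S_{i,h}\le t\}$ are independent birth processes with rates $\lambda$ and explosion times $T_i$. We drop the index $i$ for a generic copy, and write $T_{(1)}<T_{(2)}<\cdots$ for the ordered explosion times.

Define a process $\hs(t)$ in continuous time, started from $0$, as follows. Column $i$ goes from $h$ to $h+1$ when the integral of $Np_i(\hs(t))$ over its stay at height $h$ reaches $\omega_{i,h}$. By lack of memory, $\hs$ is a Markov chain with rates $Np_i$. Its total rate is $N$, so we may take $\hs(t)=\s(\Pi(t))$, where $\Pi$ is a Poisson process of rate $N$. By construction,
\begin{equation}\label{clock}
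\hs_i(t)=B_i(A_i(t)),\qquad\text{where}\quad
A_i(t)=\int_0^t\frac{Np_i(\hs(u))}{\lambda(\hs_i(u))}\,du .
\end{equation}
Lemma~\ref{lem-quad} gives $A_i'\le1$, and hence
\begin{equation}\label{dom}
\hs_i(t)\le B_i(t)\qquad\text{for all } i \text{ and } t .
\end{equation}
To return to discrete time we use that, by the exponential form of Doob's inequality, w.o.p.
\begin{equation}\label{poisson}
\sup_{t\le3\log N}|\Pi(t)-Nt|\le N^{0.6}.
\end{equation}

\begin{lemma}\label{lem-birth}
The birth process with rates $\lambda$ has the following properties.
\begin{enumerate}
\item[(a)] As $t\to0$, $\ P(T\le t)\sim4\pi^{-3/2}\cosh(\pi\sqrt3/2)\,\sqrt t\,e^{-c_*/t}$.
\item[(b)] For fixed $l$, $\ \limsup_{t\to0}t\log P(R_l\le t)\le-c_*$.
\item[(c)] For fixed $y>0$, $\ \lim_{t\to0}t\log P(B(t)\ge y/t)=-I(y)$.
\item[(d)] For $0<\eps\le1$ and $h\ge2/\eps$, $\ P(|hR_h-1|>\eps)\le2e^{-\eps^2h/16}$.
\end{enumerate}
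\end{lemma}

\begin{proof}
(a) Since $\lambda(h)=(h+\frac12)^2+\frac34$, the product formula for $\cosh$ gives, with $\kappa=\cosh(\pi\sqrt3/2)$ and $s\ge0$,
\begin{equation}\label{laplace}
E[e^{-sT}]=\frac\kappa{\cosh(\pi\sqrt{s+3/4})}=2\kappa\sum_{k\ge0}(-1)^ke^{-(2k+1)\pi\sqrt{s+3/4}} .
\end{equation}
The inversion is classical (see \cite{BPY}). The function $e^{-a\sqrt s}$ is the Laplace transform of $a(4\pi t^3)^{-1/2}e^{-a^2/(4t)}$, and the series converges absolutely. So $T$ has density
\[
\kappa\sqrt\pi\,t^{-3/2}e^{-3t/4}\sum_{k\ge0}(-1)^k(2k+1)e^{-(2k+1)^2c_*/t}.
\]
As $t\to0$ this is asymptotic to $\kappa\sqrt\pi\,t^{-3/2}e^{-c_*/t}$, and integration gives (a).

(b) By \eqref{laplace},
$E[e^{-sR_l}]=E[e^{-sT}]\prod_{h<l}(1+s/\lambda(h))\le2\kappa(1+s)^le^{-\pi\sqrt s}$.
Apply Chebyshev's exponential inequality with $s=c_*/t^2$.

(c) Let $h=\lceil y/t\rceil$, so that the event is $\{S_h\le t\}$. Let $s=a^2/t^2$ with $a>0$. Since $k^2\le\lambda(k)\le(k+1)^2$, a comparison of sums with integrals gives
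\[
-t\log E[e^{-sS_h}]\longrightarrow J(a):=\int_0^y\log\Big(1+\frac{a^2}{x^2}\Big)dx
=y\log\Big(1+\frac{a^2}{y^2}\Big)+2a\arctan\frac ya .
\]
Hence $\limsup t\log P(S_h\le t)\le a^2-J(a)$. Now consider the law with density proportional to $e^{-sS_h}$, under which the $\xi_k$, $k<h$, are independent exponentials of rates $\lambda(k)+s$. Under this law $S_h/t$ has variance $O(t)$, and its mean tends to $\arctan(y/a)/a$. If this limit is less than $1$, changing the measure back gives
\[
\liminf t\log P(S_h\le t)\ge a\arctan(y/a)-J(a).
\]
The condition holds for every $a$ larger than the root in \eqref{def-I}. As $a$ decreases to that root, both bounds tend to $-I(y)$.

(d) From $k(k+1)\le\lambda(k)\le(k+1)(k+2)$ we get $1/(h+1)\le E[R_h]\le1/h$. So it suffices to bound the probability that $|R_h-E[R_h]|>\eps/(2h)$. For $|s|\le h^2/2$,
\[
\log E\big[e^{s(R_h-E[R_h])}\big]\le s^2\sum_{k\ge h}\lambda(k)^{-2}\le s^2/h^3 .
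\]
Apply Chebyshev's exponential inequality with $s=\pm\eps h^2/4$.
\end{proof}

We record the consequences of (a) that we need. For fixed $c>0$,
\begin{equation}\label{rough}
P(T\le c/\log N)=N^{-c_*/c+o(1)} .
\end{equation}
In particular, if $c>c_*$ then $T_{(1)}\le c/\log N$ w.o.p. Also, $NP(c_*/T>b_N+z)\to e^{-z}$ for each real $z$. By the Poisson limit theorem for extremes of i.i.d.\ variables, jointly over any finite set of indices $j$,
\begin{equation}\label{extremes}
\frac{c_*}{T_{(j)}}-b_N\Longrightarrow-\log\Gamma_j,
\qquad\text{and so}\qquad
(T_{(j)}-T_{(1)})\log^2N\Longrightarrow c_*\log\frac{\Gamma_j}{\Gamma_1}.
\end{equation}

\section{Estimating Attachment Probabilities}\label{sec-unit}

Fix $\s$. Let $H_k$ be the first time that $Z$ is at height $k$. We let the walk run until $H_0$, even after the time $\tau^*\le H_0$ at which it hits the cluster. Set
\[
g(k)=E\big[\,|\{n\le\tau^*:Z_n=k\}|\,\big],\qquad r(h)=\sum_{k=0}^hg(k).
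\]
The variable $X_n$ is independent of the event $\{\tau^*\ge n,\ Z_n=k\}$. So each site of the cluster at height $k$ is the hitting site with probability $g(k)/N$, and
\begin{equation}\label{green}
p_i(\s)=\frac{r(\s_i)}N,\qquad P(Z^*=k)=\frac{\zeta_k\,g(k)}N .
\end{equation}
Recall that during $[0,H_0]$ a simple random walk started at $j\ge1$ visits $0$ once, and visits $k\ge1$ on average $2\min(j,k)$ times. If it starts at height $h$ or above, its mean number of visits to $\{0,\dots,h\}$ is therefore $\lambda(h)$.

\begin{proof}[Proof of Lemma~\ref{lem-quad}]
Let $h=\s_i$. The difference $\lambda(h)-r(h)$ is the mean number of visits to $\{0,\dots,h\}$ during $(\tau^*,H_0]$, so it is nonnegative. Given $Z^*=j\ge1$, this mean is at most $1+2jh\le2j(h+1)$. Using \eqref{green} and $g(j)\le2j$, we get
\[
\lambda(h)-r(h)\le\frac{4(h+1)}N\sum_{j\ge1}j^2\zeta_j\le4(h+1)\mu(\s).
\]
Now divide by $\lambda(h)\ge(h+1)^2/2$.
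\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-ratio}]
Let $v(k)=(1-\zeta_k/N)g(k)$ be the mean number of visits to $k$ strictly before $\tau^*$. Thus $v(0)=0$, and we set $v(-1)=0$. For $0\le k\le\bar\s_1$, decomposing on the last step and using $\zeta_k\ge1$,
\[
\frac{v(k-1)+v(k+1)}2=g(k)\ge v(k)\cosh\theta .
\]
This inequality can be written as
\[
v(k+1)-e^\theta v(k)\ge e^{-\theta}\big(v(k)-e^\theta v(k-1)\big).
\]
By induction, $v(k+1)\ge e^\theta v(k)$ for $-1\le k\le\bar\s_1$. Hence $g(k+1)\ge e^\theta g(k)$ for $0\le k<\bar\s_1$. Summing over $k\le h$ gives $r(h+1)\ge e^\theta r(h)$ for $h<\bar\s_1$, and \eqref{green} concludes.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-one}]
Let $x=1-1/N=1/\cosh\theta$. Let $\phi(k)$ be the probability that a walk started at height $k$ avoids a given column of height $h$ during $[0,H_0]$. Then $\phi(0)=x$, and $\phi(k)=\phi(h)$ for $k\ge h$ by recurrence. Moreover
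\[
\phi(k-1)+\phi(k+1)=2\phi(k)\cosh\theta\qquad\text{for } 1\le k\le h .
\]
So on $\{0,\dots,h+1\}$ the function $\phi$ is proportional to $\cosh(\theta(h+\frac12-k))$, and $\phi(h)=q(h)$. In particular, the event $\cE$ that the explorer's walk avoids column $i$ during $[0,H_0]$ has probability $q(\s_i)$. Also, the generating function of the hitting time of $0$ gives, for a walk started at height $k$,
\begin{equation}\label{avoid}
P(X_n\ne i\text{ for }1\le n\le H_0)=E[x^{H_0}]=\Big(\frac{1-\sqrt{1-x^2}}x\Big)^k=e^{-\theta k}.
\end{equation}

On $\cE$ the explorer misses column $i$. Conversely, if it misses column $i$ then $Z^*\le s$, and by \eqref{avoid} the event $\cE$ has conditional probability at least $e^{-\theta s}$. This proves \eqref{one-1}.

Let $\cE'$ be the event that the walk avoids column $i$ strictly before $H_s$. By \eqref{avoid},
\[
1-p_i\ge P(\cE)\ge xe^{-\theta s}P(\cE')\ge e^{-\theta(s+1)}P(\cE').
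\]
For the explorer to attach to $j\ne i$, the event $\cE'$ must occur and the walk must visit column $j$ during $[H_s,H_0]$. Given $\cE'$, the mean number of such visits is at most $\lambda(s)/N$. This proves \eqref{one-2}.

Finally, $Z^*\le h$ requires the walk to avoid a given highest column during $[0,H_{h+1}]$. By translation, this has probability $q(\bar\s_1-h-1)$.
\end{proof}

\section{Early Regime}\label{sec-early}

From now on $N$ is large. We use the scales
\[
K=\lceil N^{0.3}\rceil,\qquad m=\lceil\log^3N\rceil,\qquad t^+=\frac{1.01\,c_*}{\log N}.
\]
Let $\tau_h$ be the first time at which a column of $\hs$ has height $h$. Then $n_h=\Pi(\tau_h)$ is the first $n$ with $M(n)=h$. This section describes the process up to time $\tau_K$.

\paragraph{Strategy of the proof.}
We first bound $\mu$ by means of \eqref{dom}. By Lemma~\ref{lem-quad}, all the clocks $A_i$ then run at nearly unit speed, which is enough to locate the threshold. For the fluctuations, we show that the clocks of the leading columns lose only a time $o_P(1/\log^2N)$.

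\paragraph{Step 1: Bounding the third moment.}

\begin{lemma}\label{lem-moment}
There is a constant $C$ such that w.o.p.
\begin{equation}\label{moment}
|\{i:B_i(t^+)\ge m\}|\le N^{0.02}
\qquad\text{and}\qquad
\sum_{i=1}^N\big(B_i(t^+)\wedge K\big)^3\le\frac{CN}{\log N}.
\end{equation}
\end{lemma}

\begin{proof}
The variable $R_m$ is independent of $S_m$, and $P(R_m\le2/m)\ge1/2$ by Markov's inequality. So \eqref{rough} gives
\[
P(B(t^+)\ge m)\le2P(T\le t^++2/m)=N^{-1/1.01+o(1)}\le N^{-0.99}.
\]
The first claim follows from Chernoff's bound for the binomial law.

Bounding the density of $\xi_k$ by $\lambda(k)\le(k+1)^2$, we get $P(B(t)\ge h)\le h!\,t^h$. Let $h_0=\lfloor1/(2t^+)\rfloor$, which is of order $\log N$. Then $P(B(t^+)\ge h)\le2^{1-h}t^+$ for $1\le h\le h_0$, and
\[
E\big[(B(t^+)\wedge K)^3\big]\le t^+\sum_{h=1}^{h_0}h^32^{1-h}+m^32^{1-h_0}+K^3N^{-0.99}\le\frac{C_0}{\log N}
\]
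for some constant $C_0$. The terms of the sum in \eqref{moment} are independent and lie in $[0,K^3]$. By Chernoff's bound, the sum exceeds $2C_0N/\log N$ with probability at most $\exp(-C_0N/(3K^3\log N))$.
\end{proof}

\paragraph{Step 2: Controlling all the clocks.}
Let $\cG$ be the event that \eqref{poisson} and \eqref{moment} hold and that $T_{(1)}\le1.005\,c_*/\log N$. It holds w.o.p.

\begin{lemma}\label{lem-clock}
On $\cG$ we have $\tau_K\le1.006\,c_*/\log N$, and
\begin{gather}
1-\frac C{(\hs_i(t)+1)\log N}\le A_i'(t)\le1\qquad\text{for all } i \text{ and } t<\tau_K,\label{speed}\\
\min_iS_{i,h}\le\tau_h\le\Big(1+\frac C{\log N}\Big)\min_iS_{i,h}\qquad\text{for all } h\le K.\label{sandwich}
\end{gather}
\end{lemma}

\begin{proof}
For $t\le\tau_K\wedge t^+$ we have $\hs_i(t)\le B_i(t^+)\wedge K$, so $\mu(\hs(t))\le C/\log N$. Lemma~\ref{lem-quad} gives \eqref{speed} for these $t$. If we had $\tau_K>t^+$, then $A_i(t^+)>T_{(1)}$ for every $i$, and by \eqref{clock} some column would be infinite. So $\tau_K\le t^+$, and \eqref{speed} is proved. Next, $A_i(\tau_h)\le S_{i,h}$ for every $i$, with equality for the column which reaches $h$ first. With \eqref{speed}, this gives \eqref{sandwich}. The bound on $\tau_K$ follows because $\min_iS_{i,K}\le T_{(1)}$.
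\end{proof}

\paragraph{Step 3: Dealing with the leading columns.}
For $0<\eps<1$ let $h_\eps=\lceil32\eps^{-2}\log N\rceil$. By Lemma~\ref{lem-birth}(d) and a union bound, the event
\[
\cR_\eps=\big\{|hR_{i,h}-1|\le\eps\ \text{ for all } i\in G_N\text{ and } h\ge h_\eps\big\}
\]
holds w.h.p.

\begin{proposition}\label{prop-early}
Fix $j\ge2$ and $0<\eps<1$.
\begin{enumerate}
\item[(a)] $n_K=NT_{(1)}+o_P(N/\log^2N)$.
\item[(b)] $\bar\s_j(n_K)\,(T_{(j)}-T_{(1)})\to1$ in probability.
\item[(c)] W.h.p., $|n_K-n_h-N/h+N/K|\le3\eps N/h$ for all $h_\eps\le h\le K$.
\end{enumerate}
\end{proposition}

\begin{proof}
We work on $\cG\cap\cR_\eps$. Let $i_k$ be the column with $T_{i_k}=T_{(k)}$. We first show that, for fixed $k$,
\begin{equation}\label{delay}
\tau_K-A_{i_k}(\tau_K)=o_P(1/\log^2N).
\end{equation}
Before $\tau_K$ the clocks have speed at least $1/2$, so column $i$ spends a time at most $2\xi_{i,h}$ at height $h$. By \eqref{speed}, for any fixed $l\ge1$,
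\begin{equation}\label{delay-2}
0\le\tau_K-A_i(\tau_K)\le\frac C{\log N}\sum_{h\ge0}\frac{\xi_{i,h}}{h+1}\le\frac C{\log N}\Big(S_{i,l}+\frac{T_i}l\Big).
\end{equation}
By Lemma~\ref{lem-birth}(b) and a union bound, $\min_iR_{i,l}\ge(c_*-1/l)/\log N$ w.h.p. By \eqref{extremes}, $T_{(k)}\le(c_*+1/l)/\log N$ w.h.p. Subtracting, we find $S_{i_k,l}\le2/(l\log N)$. So for $i=i_k$ the right side of \eqref{delay-2} is w.h.p.\ at most $C/(l\log^2N)$, where $C$ does not depend on $l$. This proves \eqref{delay}.

(a) By \eqref{sandwich}, $\tau_K\ge\min_i(T_i-R_{i,K})\ge T_{(1)}-2/K$. On the other hand $A_{i_1}(\tau_K)\le T_{(1)}$. With \eqref{delay} we obtain $\tau_K=T_{(1)}+o_P(1/\log^2N)$, and \eqref{poisson} gives (a).

(b) Let $\rho_i=T_i-A_i(\tau_K)$. If column $i$ has height $h$ at time $\tau_K$, then $R_{i,h+1}<\rho_i\le R_{i,h}$. On $\cR_\eps$ it follows that
\begin{equation}\label{invert}
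h\le\max\Big(h_\eps,\frac{1+\eps}{\rho_i}\Big),
\qquad\text{and}\qquad
h+1\ge\frac{1-\eps}{\rho_i}\quad\text{if }\ \rho_i<\frac{1-\eps}{h_\eps}.
\end{equation}
Let $\Delta=T_{(j)}-T_{(1)}$. By \eqref{extremes}, $\Delta\log^2N$ converges in law to a positive finite variable. By \eqref{delay} and the proof of (a),
\[
\max_{k\le j}\rho_{i_k}\le(1+o_P(1))\Delta,
\qquad
\min_{k\ge j}\rho_{i_k}\ge T_{(j)}-\tau_K=(1+o_P(1))\Delta .
\]
By \eqref{invert}, w.h.p.\ at least $j$ columns are higher than $(1-2\eps)/\Delta$, and at most $j-1$ are higher than $(1+2\eps)/\Delta$. Since $\eps$ is arbitrary, (b) follows.

(c) Let $i$ be the first column to reach $h$, and $i'$ the first to reach $K$. During $[\tau_h,\tau_K]$ the clock of $i$ advances by at most $R_{i,h}-R_{i,K}$, and that of $i'$ by at least $R_{i',h}-R_{i',K}$. By \eqref{speed},
\[
R_{i',h}-R_{i',K}\le\tau_K-\tau_h\le\Big(1+\frac C{\log N}\Big)(R_{i,h}-R_{i,K}).
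\]
On $\cR_\eps$ both differences are within $2\eps/h$ of $1/h-1/K$. We conclude by \eqref{poisson}, since $N^{0.6}=o(N/K)$.
\end{proof}

\section{Growing the Monopole}\label{sec-mono}

We prove two propositions on the evolution after time $n_K$. The first is rough, but its error probability is very small. The second is precise.

\begin{proposition}\label{prop-rough}
W.o.p., all the explorers sent after time $n_K+N^{0.98}$ attach to one column, which is the highest.
\end{proposition}

\begin{proposition}\label{prop-fine}
Start from a configuration with $\s_1=K$ and $\s_j\le m$ for all $j\ne1$. For $h\ge K$, let $Y_h$ be the number of explorers which miss column $1$ while it has height $h$. The following hold uniformly in the starting configuration.
\begin{enumerate}
\item[(a)] W.h.p., no column other than column $1$ ever grows by more than three units.
\item[(b)] For each $\eps>0$, w.h.p.
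\[
\Big|\sum_{k\ge h}Y_k-\sqrt N\,f\big(h/\sqrt N\big)\Big|\le\eps\Big(\frac Nh+h\Big)\qquad\text{for all } h\ge K .
\]
\item[(c)] $\sqrt{2/N}\,\max\{h:Y_h>0\}-\frac12\log(2N)$ converges in law to $W$.
\end{enumerate}
\end{proposition}

\subsection{Forming a monopole}

\begin{proof}[Proof of Proposition~\ref{prop-rough}]
Call a configuration {\it good} if $\bar\s_1\ge K$ and $\zeta_m\le N^{0.02}$. On $\cG$ we have $n_K+N^{0.98}\le\Pi(t^+)$, by Lemma~\ref{lem-clock} and \eqref{poisson}. So on $\cG$, by \eqref{dom} and \eqref{moment}, $\s(n)$ is good for $n_K\le n\le n_K+N^{0.98}$.

In a good configuration, \eqref{one-3} and \eqref{def-q} give
\[
P(Z^*>m)\ge1-\frac1{\cosh(\theta(K-m-1))}\ge\frac{N^{-0.4}}C .
\]
At most $N^{0.02}$ columns can be hit above height $m$. By Lemma~\ref{lem-ratio}, a highest column has the largest attachment probability. Hence the explorer raises the maximal height with probability at least $N^{-0.42}/C$. Let $K'=\lceil N^{0.55}\rceil$. Comparing with a binomial variable whose mean is of order $N^{0.56}$, we see that w.o.p.\ $n_{K'}\le n_K+N^{0.98}$.

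By Corollary~\ref{cor-second}, w.o.p.\ $\bar\s_2(n_{K'})\le K'/2$. By \eqref{one-3}, a column which leads all the others by $d\ge1$ is missed with probability at most $q(d-1)$. So, from any configuration with $\bar\s_1=K'$ and $\bar\s_2\le K'/2$, the probability that the highest column is ever missed is at most
\[
\sum_{d\ge K'/2}2e^{-\theta(d-1)}\le\exp(-N^{0.04}).
\]
The Markov property at time $n_{K'}$ concludes the proof.
\end{proof}

\subsection{Counting the explorers that miss it}

\begin{proof}[Proof of Proposition~\ref{prop-fine}]
Take i.i.d.\ uniform variables $U_{h,l}$. We let the $l$-th explorer sent while column $1$ has height $h$ miss that column if and only if $U_{h,l}\le1-p_1$. Further randomness decides where it attaches in that case. Set
\[
q^-(h)=q(h),\qquad q^+(h)=e^{\theta(m+3)}q(h),\qquad
Y_h^\pm=\min\{l\ge1:U_{h,l}>q^\pm(h)\}-1 .
\]
Let $\nu$ be the first time at which another column has grown by four units. By \eqref{one-1}, at most $\sum_{h\ge K}Y_h^+$ explorers miss column $1$ up to and including time $\nu$, and
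\begin{equation}\label{Ysand}
Y_h^-\le Y_h\le Y_h^+\quad\text{for all } h\ge K,\qquad\text{on the event }\{\nu=\infty\}.
\end{equation}
We first prove (b) and (c) for $Y^+$ and $Y^-$. We then prove (a), which says that $\nu=\infty$ w.h.p. By \eqref{Ysand}, this suffices.

Uniformly in $h\ge K$, we have $1/q^\pm(h)=(1+O(\theta m))\cosh(\theta h)$ and $\cosh(\theta h)/(\cosh(\theta h)-1)\le CN/K^2$. Note that $\theta mN/K^2\to0$. Hence $q^\pm(h)<1$, and for each sign the $Y^\pm_h$ are independent geometric variables with
\begin{equation}\label{Ymean}
E[Y_h^\pm]=\frac1{1/q^\pm(h)-1}=\frac{1+o(1)}{\cosh(\theta h)-1}\le\frac{CN}{h^2},
\end{equation}
uniformly in $h\ge K$. With $\psi(z)=z/(e^z-1)$,
\[
\int_h^\infty\frac{dx}{\cosh(\theta x)-1}=\frac2{\theta^2h}\,\psi(\theta h),
\qquad
\sqrt N\,f\big(h/\sqrt N\big)=\frac Nh\,\psi\big(h\sqrt{2/N}\big).
\]
The functions $\psi(z)$ and $z\psi'(z)$ are bounded on $(0,\infty)$. Replacing the integral by a sum costs at most $CN/h^2$. Therefore, uniformly in $h\ge K$,
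\[
\sum_{k\ge h}E[Y_k^\pm]=\sqrt N\,f\big(h/\sqrt N\big)+o(N/h).
\]
A geometric variable on $\N$ with mean $u$ has variance $u+u^2$. So \eqref{Ymean} gives $\sum_{k\ge h}\operatorname{Var}(Y_k^\pm)\le C(N/h+N^2/h^3)$, and by Kolmogorov's maximal inequality
\[
\sup_{h\ge K}\Big|\sum_{k\ge h}(Y_k^\pm-E[Y_k^\pm])\Big|=O_P(N^{0.55}),\qquad
\sup_{h\ge N^{0.4}}\Big|\sum_{k\ge h}(Y_k^\pm-E[Y_k^\pm])\Big|=O_P(N^{0.4}).
\]
Now $N/h+h$ is at least $N^{0.6}$ when $h\le N^{0.4}$, and is always at least $\sqrt N$. This proves (b) for $Y^\pm$.

For (c), fix $z\in\R$ and let $h=\lceil\sqrt{N/2}\,(\frac12\log(2N)+z)\rceil$. Uniformly in $k\ge h$ we have $q^\pm(k)\sim2e^{-\theta k}$, and these numbers tend to $0$. Their sum is asymptotic to $2e^{-\theta h}/\theta$, which tends to $e^{-z}$. Hence
\[
P(Y_k^\pm=0\text{ for all }k\ge h)=\prod_{k\ge h}(1-q^\pm(k))\longrightarrow\exp(-e^{-z}).
\]

It remains to prove (a). By (b) for $Y^+$, w.h.p.\ at most $2N/K$ explorers miss column $1$ up to time $\nu$. By \eqref{one-2}, given the past and given that it misses column $1$, each of them attaches to a given column $j$ with probability at most $2m^2/N$. We sum over $j$, and over the choices of four among the first $2N/K$ misses, to get
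\[
P(\nu<\infty)\le o(1)+N\Big(\frac{2N}K\Big)^4\Big(\frac{2m^2}N\Big)^4=o(1)+O(m^8N^{-0.2}).\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{theo-main}, \ref{theo-fluct} and \ref{theo-profile}}\label{sec-proof}

\begin{proof}[Proof of Theorem~\ref{theo-main}]
(i) Fix $x>0$ and let $h=\lceil x\log N\rceil$. For $c'>0$, Lemma~\ref{lem-birth}(c) gives
\[
P(S_h\le c'/\log N)=N^{-I(c'x)/c'+o(1)} .
\]
On $\cG$, \eqref{sandwich} and \eqref{poisson} give $n_h=N\min_iS_{i,h}+O(N/\log^2N)$. We take a union bound over $i$ with $c'>c$, and let $c'$ decrease to $c$. This yields
\begin{equation}\label{upper-tail}
P\Big(M\Big(\frac{cN}{\log N}\Big)\ge x\log N\Big)\le N^{1-I(cx)/c+o(1)},
\end{equation}
which tends to $0$ if $I(cx)>c$. If instead $I(cx)<c$, choose $c'<c$ with $I(c'x)<c'$. By independence, $\min_iS_{i,h}\le c'/\log N$ w.o.p., and therefore $n_h\le cN/\log N$ w.o.p.

(ii) By Proposition~\ref{prop-rough}, \eqref{sandwich} and \eqref{poisson}, w.o.p.
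\begin{equation}\label{L-upper}
L_N\le n_K+N^{0.98}\le NT_{(1)}+\frac{CN}{\log^2N}.
\end{equation}
For every $c'>c_*$ we have $T_{(1)}\le c'/\log N$ w.o.p., and the first claim follows. The inequality $M(n)\ge n-L_N$ then gives the lower bound on $M(cN/\log N)$, again w.o.p. For the upper bound, use $M(n)\le M(n')+n-n'$ with $n'=c'N/\log N$ and $c'<c_*$, together with (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-as}]
The first bound follows from \eqref{upper-tail} and the Borel--Cantelli lemma. The second follows in the same way from the proof of Theorem~\ref{theo-main}(ii). For the last statement, we claim that for $0<c<c_*$,
\begin{equation}\label{L-tail}
P(L_N\le cN/\log N)=N^{1-c_*/c+o(1)} .
\end{equation}
The lower bound follows from \eqref{L-upper} and \eqref{rough}. For the upper bound, take $c'\in(c,c_*)$ and $x>0$. For large $N$, the event implies $M(c'N/\log N)\ge x\log N$. Apply \eqref{upper-tail}, then let $x\to\infty$ and $c'\downarrow c$.

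The probabilities \eqref{L-tail} are summable if $c<c_*/2$, and not summable if $c>c_*/2$. For independent systems, the two Borel--Cantelli lemmas give the lower limit. The upper limit is at most $c_*$ by Theorem~\ref{theo-main}(ii). It is at least $c_*$ because the probabilities \eqref{L-tail} tend to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo-fluct}]
By Proposition~\ref{prop-early}(b) and \eqref{extremes}, $\bar\s_2(n_K)\le m$ w.h.p. So, after relabelling the columns, we may apply Proposition~\ref{prop-fine} from time $n_K$. W.h.p.\ the first column to reach $K$ is the winner, and
\begin{equation}\label{D-identity}
D_N=n_h-h+\sum_{k\ge h}Y_k\quad\text{for all } h\ge K,
\qquad
L_N-D_N=\max\{h:Y_h>0\}.
\end{equation}
Indeed, both sides of the last identity equal the height of the winner at time $L_N$.

Taking $h=K$ and using Propositions~\ref{prop-fine}(b) and~\ref{prop-early}(a), we get
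\[
D_N=n_K+O_P(N^{0.7})=NT_{(1)}+o_P(N/\log^2N).
\]
So $c_*N/D_N-c_*/T_{(1)}\to0$ in probability. By Propositions~\ref{prop-fine}(a) and~\ref{prop-early}(b), $\bar\s_j(\infty)(T_{(j)}-T_{(1)})\to1$ in probability for $2\le j\le k$. Now \eqref{extremes} gives \eqref{fl-1} and \eqref{fl-2} jointly.

Up to $o_P(1)$, the left sides of \eqref{fl-1} and \eqref{fl-2} are functions of $(n_K,\s(n_K))$. The convergence in Proposition~\ref{prop-fine}(c) is uniform in the starting configuration. By the Markov property at time $n_K$, it gives \eqref{fl-3} with a limit independent of the other ones.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo-profile}]
Fix $0<\eps<1/12$. We claim that w.h.p., for all $h\ge h_\eps$ and with $y=h/\sqrt N$,
\begin{equation}\label{profile}
\Big|\frac{n_h-D_N}{\sqrt N}-F(y)\Big|\le6\eps\Big(y+\frac1y\Big).
\end{equation}
For $h\ge K$ this follows from \eqref{D-identity} and Proposition~\ref{prop-fine}(b). These also give $|D_N-n_K-N/K|\le2\eps N/K$. For $h_\eps\le h\le K$, Proposition~\ref{prop-early}(c) then yields $|D_N-n_h-N/h|\le5\eps N/h$. Since $F(y)\sim-1/y$ as $y\to0$, the claim follows.

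We now invert \eqref{profile}. From $1-1/\cosh z\le\min(1,z^2/2)$ we get
\[
F'(y)=\Big(1-\frac1{\cosh(\sqrt2\,y)}\Big)^{-1}\ge\frac12\Big(1+\frac1{y^2}\Big).
\]
So, with $\rho=1/(1-12\eps)$, both $F(\rho y)-F(y)$ and $F(y)-F(y/\rho)$ are at least $6\eps(y+1/y)$. Thus \eqref{profile} implies
\[
h/\rho\le\sqrt N\,\Psi\big((n_h-D_N)/\sqrt N\big)\le\rho h .
\]
If $M(n)=h$, then $n_h\le n<n_{h+1}$. Hence, w.h.p., for all $n\ge n_{h_\eps}$,
\[
M(n)/\rho\le\sqrt N\,\Psi\big((n-D_N)/\sqrt N\big)\le\rho\,(M(n)+1).
\]
Finally, $I^{-1}(c)\to\infty$ as $c\uparrow c_*$. So by Theorem~\ref{theo-main}(i) there is $c<c_*$ such that $n_{h_\eps}\le cN/\log N$ w.h.p. Since $\rho\to1$ as $\eps\to0$, the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{theo-bal}}\label{sec-bal}

In this section deposition is ballistic. Formula \eqref{green} still holds, now with $g(k)=\prod_{j>k}(1-\zeta_j/N)$ for $k\le\bar\s_1$; this expression already appears in \cite{ACSS}. Thus
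\begin{equation}\label{g-bal}
1-\frac1N\sum_{j>k}\zeta_j\le g(k)\le1,
\qquad\text{and}\qquad
g(k)\le e^{-1/N}g(k+1)\quad\text{for } k<\bar\s_1 .
\end{equation}
By the last inequality, Lemma~\ref{lem-ratio} and Corollary~\ref{cor-second} hold with $1/N$ in place of $\theta$. So $L_N$ is almost surely finite.

We use the construction of Section~\ref{sec-embed} with $\lambda(h)$ replaced by $h+1$. Since $r(h)\le h+1$, \eqref{dom} remains true. Now $B+1$ is a Yule process, so for integer $h$
\begin{equation}\label{yule}
P(B(t)\ge h)=(1-e^{-t})^h=e^{-h/\gamma(t)},\qquad\text{where}\quad e^t-1\le\gamma(t)\le e^t .
\end{equation}
We write $\hat M(t)=\max_i\hs_i(t)$.

\paragraph{Proof of \eqref{bal-1}.}
By \eqref{poisson} and the continuity of $\gamma$, it suffices to show that $\hat M(t)/\log N\to\gamma(t)$ for each $t>0$. The upper bound follows from \eqref{dom} and \eqref{yule}.

For the lower bound, \eqref{g-bal} and the inequality $\log(1-x)\ge-x/(1-x)$ give, for $h\le\bar\s_1$ and $\zeta_1<N$,
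\[
h+1-r(h)\le\frac1N\sum_jj\zeta_j\le\frac1N\sum_i\s_i^2,
\qquad
\frac{r(h)}{h+1}\ge g(0)\ge\exp\Big(-\frac{\sum_i\s_i}{N-\zeta_1}\Big).
\]
By the law of large numbers there is $C_t$ such that w.h.p.\ $\sum_iB_i(t)^2\le C_tN$ and at least $N/C_t$ of the $B_i(t)$ vanish. Then, throughout $[0,t]$,
\[
A_i'\ge\max\Big(e^{-C_t^2},\ 1-\frac{C_t}{\hs_i+1}\Big).
\]
Fix $t'<t$ and $0<x<\gamma(t')$, and let $h=\lceil x\log N\rceil$. Choose an integer $l>C_t$ and $\delta>0$ such that $\delta e^{C_t^2}+t'/(1-C_t/l)<t$. A column with $S_{i,l}\le\delta$ and $S_{i,h}-S_{i,l}\le t'$ then reaches height $h$ by time $t$. These events are independent for different $i$, and each has probability at least $P(S_l\le\delta)e^{-h/\gamma(t')}\gg1/N$. So w.h.p.\ one of them occurs. Since $x$ can be taken arbitrarily close to $\gamma(t)$, this proves \eqref{bal-1}.\qed

\paragraph{Proof of \eqref{bal-2}.}
Let $a_i(t)=\int_0^tNp_i(\hs(s))\,ds$. We claim that there is an absolute constant $C_1$ such that, with $u(t)=C_1e^{t/2}\log N$, w.h.p.
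\begin{equation}\label{noise}
\hat M(t)\le6e^t\log N,\qquad
|a_i(t)-\hs_i(t)|\le\min\big(u(t),N^{0.6}\big)
\qquad\text{for all } i\text{ and } t\le3\log N .
\end{equation}
For the first bound, \eqref{yule} gives $P(\hat M(k)\ge2e^k\log N)\le1/N$ at each integer time $k$, and $\hat M$ is nondecreasing. For the second, Bernstein's inequality shows that w.h.p.
\[
\Big|\sum_{k<h}\omega_{i,k}-h\Big|\le C\big(\sqrt{h\log N}+\log N\big)\qquad\text{for all } i\text{ and } h\le N^2 .
\]
If $\hs_i(t)=h$, then $a_i(t)$ lies between $\sum_{k<h}\omega_{i,k}$ and $\sum_{k\le h}\omega_{i,k}$. Also $h\le\min(6e^t,4N)\log N$, by the first bound and \eqref{poisson}. This proves the claim.

We work on the events \eqref{poisson} and \eqref{noise}. Fix $0<\eps<1/50$, and set
\[
t_1=(1-3\eps)\log N,\qquad t_2=(2+10\eps)\log N .
\]
Derivatives below are right derivatives of piecewise linear functions.

\paragraph{Step 1: Exponential growth.}
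Choose a constant $t_0$ so large that
\[
\tfrac\eps2(e^{t_0}-1)>(2+2/\eps)C_1e^{t_0/2}.
\]
Let $\Lambda=\{i:\hs_i(t_0)\ge(1-\eps)\gamma(t_0)\log N\}$. By \eqref{yule}, $E|\Lambda|\le N^\eps$, so $|\Lambda|\le N^{2\eps}$ w.h.p. By the proof of \eqref{bal-1}, w.h.p.\ some column $i_0$ has $\hs_{i_0}(t_0)\ge(1-\eps/2)\gamma(t_0)\log N$. Set
\[
\Delta(t)=a_{i_0}(t)-\max_{i\notin\Lambda}a_i(t).
\]
By the choice of $t_0$, we have $\Delta(t_0)>2u(t_0)/\eps$.

Suppose that $\Delta(t)\ge2u(t)/\eps$ at some $t\in[t_0,t_1]$. Then column $i_0$ leads all the columns outside $\Lambda$ by at least $(1-\eps)\Delta(t)$. Above the highest of those columns, the cluster has at most $|\Lambda|\hat M(t)\le\eps N$ sites, so $g\ge1-\eps$ there by \eqref{g-bal}. It follows from \eqref{green} that
\[
\Delta'(t)\ge(1-\eps)^2\Delta(t)\ge(1-2\eps)\Delta(t).
\]
Since $u'=u/2$, the condition $\Delta\ge2u/\eps$ persists on $[t_0,t_1]$. As $\Delta(t_0)$ tends to infinity with $N$, we obtain
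\begin{equation}\label{expgrowth}
\hs_{i_0}(t)-\max_{i\notin\Lambda}\hs_i(t)\ge e^{(1-2\eps)t}\qquad\text{for } t_0\le t\le t_1 .
\end{equation}
Since $\eps$ is arbitrary, \eqref{noise} and \eqref{expgrowth} prove the first limit in \eqref{bal-2}.

\paragraph{Step 2: Separating the leaders.}
Since $g$ is nondecreasing on $\{0,\dots,\bar\s_1\}$, so is $r(h)/(h+1)$. Thus Lemma~\ref{lem-pair} applies with $w(h)=h+1$. This is the two-column form of the comparison with P\'olya's urn in \cite{ACSS}.

Condition on $\hs(t_0)$, and take two columns of $\Lambda$, with heights $b,b'=O(\log N)$. The draws of P\'olya's urn started from $(b,b')$ are conditionally i.i.d.\ Bernoulli variables. Their parameter $V$ has the Beta$(b+1,b'+1)$ law, whose density is at most $b+b'+1$. So $|2V-1|\ge N^{-5\eps}$ except with probability $O(N^{-5\eps}\log N)$. Given such a $V$, Hoeffding's inequality shows that w.o.p., for all $n\ge\sqrt N$, the two counts after $n$ draws differ by at least $nN^{-5\eps}/2$. There are at most $N^{4\eps}$ pairs in $\Lambda$. So w.h.p.\ every pair which has received $n\ge\sqrt N$ explorers since $t_0$ differs in height by at least $nN^{-5\eps}/2$.

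By \eqref{expgrowth}, a highest column $i^*$ at time $t_1$ belongs to $\Lambda$ and leads the columns outside $\Lambda$ by at least $N^{1-5\eps}$. In particular, it has received at least $N^{1-5\eps}/2$ explorers since $t_0$. We conclude that w.h.p., at time $t_1$, column $i^*$ leads every other column by at least $N^{1-11\eps}$.

\paragraph{Step 3: Screening.}
Suppose that $i^*$ leads by $d>0$. Then $g(\bar\s_1-l)=(1-1/N)^l$ for $0\le l\le d$. Hence $i^*$ is missed with probability at most $e^{-d/N}$, and $p_{i^*}-p_j\ge1-e^{-d/N}$ for all $j\ne i^*$. By \eqref{noise}, the lead of $i^*$ at time $t\in[t_1,t_2]$ is at least
\[
\tilde\Delta(t)=a_{i^*}(t)-\max_{j\ne i^*}a_j(t)-2N^{0.6},
\]
and $\tilde\Delta(t_1)\ge N^{1-12\eps}$. While $\tilde\Delta>0$ we have $\tilde\Delta'\ge N(1-e^{-\tilde\Delta/N})$, that is,
\[
\big(e^{\tilde\Delta/N}-1\big)'\ge e^{\tilde\Delta/N}-1 .
\]
Therefore $e^{\tilde\Delta(t_2)/N}\ge N^{-12\eps}e^{t_2-t_1}=N^{1+\eps}$. So at time $t_2$ the lead is w.h.p.\ at least $(1+\eps)N\log N$. From such a configuration, the leader is ever missed with probability at most $\sum_{d\ge(1+\eps)N\log N}e^{-d/N}=O(N^{-\eps})$. Thus w.h.p.
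\[
L_N\le\Pi(t_2)\le(2+11\eps)N\log N,\qquad
D_N=\Pi(t_2)-\hat M(t_2)\le(1+10\eps)N\log N .
\]

\paragraph{Step 4: Lower bounds.}
Recall that $n-M(n)$ increases to $D_N$. By \eqref{noise} and \eqref{poisson}, for all $n\ge\Pi(t_1)$,
\[
D_N\ge n-M(n)\ge\Pi(t_1)-\hat M(t_1)\ge(1-4\eps)N\log N .
\]
This is the required bound on $D_N$. Taking $n=\lfloor(2-6\eps)N\log N\rfloor$, it also shows that w.h.p.\ $M(n)+N+1\le(1-\eps)N\log N$. A column of height $h$ is missed with probability at least $(1-1/N)^{h+1}$. So, given such a configuration $\s(n)$, the next $N$ explorers all attach to the same column with probability at most $(1-N^{\eps-1}/2)^{N-1}$, which tends to $0$. Hence $L_N>n$ w.h.p. Since $\eps$ is arbitrary, \eqref{bal-2} is proved.\qed

\end{document}
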